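\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\MP}[1]{\mathcal{#1}}
\newcommand{\es}{\varepsilon}

\title{Prediction, restarts, and randomness deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solomonoff's predictor has expected total error $O(K(\mu))$ on data drawn from a computable measure $\mu$, but it can fail to converge on individual Martin-L\"of random sequences. Hutter and Muchnik found a left-c.e.\ semimeasure that converges on all of them, and left open how fast such convergence can be. We construct a left-c.e.\ semimeasure whose total squared Hellinger error on every $\mu$-random sequence $X$ is $O(K(\mu)+d_\mu(X)+1)$, where $d_\mu(X)$ is the randomness deficiency of $X$. Its predictions also converge in ratio, with the same bound. We show that this bound is best possible up to a constant factor, that it fails when deficiency is measured by a suitable non-optimal universal test, and that it cannot be turned into a layerwise computable bound on the time of convergence.
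\end{abstract}

\maketitle

\section{Introduction}

Solomonoff~\cite{Sol78} predicts the next letter of a sequence by conditioning a universal left-c.e.\ semimeasure $M$ on the letters seen so far. If the sequence is drawn from a computable measure $\mu$, then the expected sum of the squared errors is $O(K(\mu))$, where $K(\mu)$ is the prefix-free complexity of $\mu$. Since this is a statement about averages, it is natural to look for a version that holds on each $\mu$-Martin-L\"of random sequence $X$, with an additional charge for the randomness deficiency
\[
d_\mu(X)=\sup_n\log\frac{M(X\uh n)}{\mu(X\uh n)}.
\]
Write $h_t$ for the squared Hellinger distance between the predicted and the true distribution of the letter at position $t$. The following example, due to Vovk~\cite{Vov87} (see also~\cite{HM07}), indicates what one might hope for.

\begin{Example}\label{ex-Vovk}
Let $\mu$ and $\nu$ be computable measures with positive values such that $\nu\geq 2^{-k}\mu$, and predict with $\nu$. Define a computable measure $Q$ by
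\[
Q(a|\sigma)=\frac{\sqrt{\mu(a|\sigma)\nu(a|\sigma)}}{N(\sigma)},\qquad\text{where}\qquad N(\sigma)=\sum_a\sqrt{\mu(a|\sigma)\nu(a|\sigma)}.
\]
Then $N(X\uh t)=1-h_t/2\leq\exp(-h_t/2)$, and therefore
\[
2^{d_\mu(X)+O(1)}\geq\frac{Q(X\uh n)}{\mu(X\uh n)}\geq 2^{-k/2}\exp\Big(\frac12\sum_{t<n}h_t\Big).
\]
Hence $\sum_t h_t\leq(k+2d_\mu(X))\ln 2+O(1)$, where the constant depends on $\mu$ and $\nu$.\qed
\end{Example}

No computable measure dominates all computable measures, and if $\nu$ is only left-c.e., then the division by $N(\sigma)$ ruins the effectivity of $Q$. The obstacle is real. Hutter and Muchnik~\cite{HM07} exhibit a universal semimeasure that fails to converge on some random sequence, and Lattimore and Hutter~\cite{LH15} show that every universal mixture fails in this way.

Hutter and Muchnik also have two positive results. For a certain non-effective mixture of the computable measures, they bound $\sum_t h_t$ by a quantity that is exponential in $d_\mu(X)$ and doubly exponential in $K(\mu)$. They then construct a non-universal left-c.e.\ semimeasure that converges on every random sequence, but they obtain no rate for it. Hutter~\cite[Section~4]{Hut09} singles out the rate of convergence as the main problem left open by this work, points to the doubly exponential gap, and asks about convergence in ratio. Milovanov~\cite{Mil20} later obtained a finite total error on every random sequence by predicting with a single best-fitting computable measure, a rule that is not presented by a left-c.e.\ semimeasure. We know of no earlier predictor, effective or not, with a bound that is even polynomial in $K(\mu)+d_\mu(X)$.

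This article determines the best rate that a left-c.e.\ semimeasure can attain. In Section~\ref{sec-Mixture}, we define a left-c.e.\ semimeasure $W$ by mixing the square roots of all partial computable forecasters and squaring the result. In Section~\ref{sec-Restarts}, we prove that there is a constant $C$ such that
\[
\sum_t h_t\leq C\,(K(\mu)+d_\mu(X)+1)
\]
for every computable $\mu$ and every $\mu$-random $X$, and that the same bound governs convergence in ratio. Our $W$ is different from the semimeasure of Hutter and Muchnik, and we make no claim about the rate of theirs.

The method resembles a device of H\"olzl and Shafer~\cite[Section~5]{HS15}. Their reductions watch for c.e.\ events. At each event they pad the output so that it enters the next level of a universal test, and then they start over. The randomness deficiency of the output thus serves as a counter for restarts. Our accounting is similar, with the roles of sequence and test exchanged. The sequence is given, and it is the test that starts over after each event, so that the deficiency of the given sequence bounds the number of events. The difficulty is that a large error of $W$ is not a c.e.\ event. We therefore let the individual forecasters report their own events, and we let the test guess, at each restart, how much weight the forecasters have in total. The main point is that these guesses cost less than the restarts earn.

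In Section~\ref{sec-Sharp}, we use their padding to show that no predictor can improve the linear dependence on either $K(\mu)$ or $d_\mu(X)$. We also show that the bound holds for the deficiency given by any optimal Martin-L\"of test but fails for a certain universal one. Finally, in Section~\ref{sec-Time}, we show that a bound on the total error cannot be accompanied by a layerwise computable bound on the time at which the large errors end.

Several other ingredients are borrowed. Concatenating effective tests goes back to Ku\v{c}era~\cite{Kuc85}, and mixing over partial objects is the device of Hutter and Muchnik. Our estimates for a single forecaster are those of Vovk~\cite{Vov87} and Dubins~\cite{Dub62}. Raising likelihoods to a fractional power is a familiar way to stabilize Bayesian inference~\cite{WH01,Zha06}, and power means of distributions are studied by Amari~\cite{Ama07}.

\section{Preliminaries}

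\subsection{Semimeasures and algorithmic randomness}
General references are~\cite{DH10} and~\cite{LV08}. Fix a finite alphabet $A$ with at least two letters. We write $\es$ for the empty string, $\preceq$ and $\prec$ for the prefix and proper prefix relations, and $X\uh n$ for $X(0)\cdots X(n-1)$. The logarithm $\log$ is binary. Unless we say otherwise, constants hidden in $O(\cdot)$ depend only on $A$ and on the choice of $K$ and $M$.

A \emph{semimeasure} is a function $\nu\colon A^{<\omega}\to[0,1]$ with $\nu(\sigma)\geq\sum_a\nu(\sigma a)$ for all $\sigma$. It is a \emph{measure} if equality always holds and $\nu(\es)=1$. If $\nu(\sigma)>0$, we put $\nu(a|\sigma)=\nu(\sigma a)/\nu(\sigma)$. For a set $E$ of strings, $\nu(E)=\sum_{\sigma\in E}\nu(\sigma)$. If $E$ is a prefix-free set of extensions of $\sigma$, then $\nu(E)\leq\nu(\sigma)$.

A real-valued function is \emph{left-c.e.}\ if it is the pointwise supremum of a computable non-decreasing sequence of rational-valued functions. Prefix-free complexity is denoted by $K$. The weights $2^{-K(e)}$ are left-c.e., and their sum is at most $1$. For a computable measure $\mu$, $K(\mu)$ is the least complexity of an index of a program that computes $\mu$ to any given precision.

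Fix a left-c.e.\ semimeasure $M$ with $M(\es)=1$ that dominates every left-c.e.\ semimeasure up to a multiplicative constant. If $(Q_e)_{e\in\omega}$ is a uniformly left-c.e.\ sequence of semimeasures, then $\sum_e2^{-K(e)}Q_e$ is a left-c.e.\ semimeasure, so
\begin{equation}\label{eq-Dominate}
Q_e\leq 2^{K(e)+O(1)}M,
\end{equation}
with a constant that depends only on the sequence.

\begin{Definition}
The \emph{randomness deficiency} of $X\in A^\omega$ with respect to a semimeasure $\nu$ is $d_\nu(X)=\sup_n\log(M(X\uh n)/\nu(X\uh n))\in[0,\infty]$.
\end{Definition}

By a theorem of Levin~\cite{Lev73}, if $\mu$ is a computable measure, then $X$ is $\mu$-Martin-L\"of random if and only if $d_\mu(X)<\infty$.

In Sections~\ref{sec-Sharp} and~\ref{sec-Time} we take $A=\{0,1\}$ and write $\lambda$ for the uniform measure. An \emph{ML-test} is a uniformly effectively open sequence $\MP U=(\MP U_i)_{i\in\omega}$ with $\lambda(\MP U_i)\leq2^{-i}$. It is \emph{universal} if every $\MP U_i$ contains all non-random sequences. It is \emph{optimal} if each ML-test $\MP V$ satisfies $\forall i(\MP V_{i+c}\subseteq\MP U_i)$ for some $c$. For universal $\MP U$ and random $X$, we write $\rd_{\MP U}(X)$ for the least $i$ with $X\notin\MP U_i$.

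\subsection{Prediction}
A \emph{predictor} is any assignment of numbers $P(a|\sigma)\geq0$ with $\sum_aP(a|\sigma)\leq1$. No effectivity is assumed. A semimeasure is a predictor on the strings where it is positive.

\begin{Definition}
For predictors $P$ and $P'$, let
\[
h(P,P'|\sigma)=\sum_{a\in A}\Big(\sqrt{P(a|\sigma)}-\sqrt{P'(a|\sigma)}\Big)^2 .
\]
The \emph{Hellinger error} and the \emph{ratio error} at position $t$ of $X$ are
\[
h_t(P,P',X)=h(P,P'|X\uh t),\qquad
r_t(P,P',X)=\min\Big\{1,\ \ln^2\frac{P(X(t)|X\uh t)}{P'(X(t)|X\uh t)}\Big\}.
\]
The \emph{total error} is $H(P,P',X)=\sum_th_t(P,P',X)$.
\end{Definition}

We use $r_t$ only when both probabilities are positive. Note that $h_t\leq2$, and that both $\sqrt{h_t}$ and $\sqrt{r_t}$ satisfy the triangle inequality.

\subsection{Forecasters}
It is convenient to work with exact rational predictions that may be undefined.

\begin{Definition}
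A \emph{forecaster} is a partial computable function $p$, with domain closed under prefixes, that maps a string $\sigma$ to a probability vector $(p(a|\sigma))_{a\in A}$ with positive rational entries. For $\sigma\notin\dom p$ we set $p(a|\sigma)=0$. We identify $p$ with the semimeasure given by $p(\es)=1$ and $p(\sigma a)=p(\sigma)p(a|\sigma)$.
\end{Definition}

There is an effective list $(p_e)_{e\in\omega}$ of all forecasters: accept the output of the $e$th program on $\sigma$ once it has produced vectors of the required kind on all prefixes of $\sigma$. The relation $p_e(\sigma)>0$ is c.e., and when it holds we can compute the rational $p_e(\sigma)$ exactly. In particular, the semimeasures $p_e$ are uniformly left-c.e.

\begin{Lemma}\label{lem-Rational}
For every computable measure $\mu$ there is an $e$ such that $K(e)\leq K(\mu)+O(1)$, $\dom p_e=\{\sigma:\mu(\sigma)>0\}$, and $p_e(a|\sigma)\geq(1-2^{-|\sigma|-2})\mu(a|\sigma)$ for all $\sigma\in\dom p_e$ and $a\in A$.
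\end{Lemma}

\begin{proof}
On input $\sigma$, wait until $\mu(\sigma)>0$ is verified. Then compute rationals $x_a>\mu(a|\sigma)$ with $\sum_ax_a\leq1+2^{-|\sigma|-2}$, and output the vector $(x_a)_{a\in A}$ divided by its sum. An index for this forecaster can be computed from an index for $\mu$.
\end{proof}

\section{A mixture of square roots}\label{sec-Mixture}

\begin{Definition}
Let $w_e=2^{-K(e)}$, and define
\[
W(\sigma)=\Big(\sum_{e\in\omega}w_e\sqrt{p_e(\sigma)}\Big)^2 .
\]
\end{Definition}

\begin{Lemma}\label{lem-Semimeasure}
$W$ is a left-c.e.\ semimeasure with positive values. For each $\sigma$, the numbers $\pi_e(\sigma)=w_e\sqrt{p_e(\sigma)/W(\sigma)}$ sum to $1$, and
\begin{equation}\label{eq-Barycentre}
\sqrt{W(a|\sigma)}=\sum_e\pi_e(\sigma)\sqrt{p_e(a|\sigma)} .
\end{equation}
\end{Lemma}

\begin{proof}
$W$ is obtained from left-c.e.\ quantities by increasing operations, so it is left-c.e. It is positive because some forecaster is total, and $W(\es)\leq1$ because $\sum_ew_e\leq1$. The claims about $\pi_e(\sigma)$ follow directly from the definition of $W$. By~\eqref{eq-Barycentre} and convexity, $\sum_aW(a|\sigma)\leq\sum_e\pi_e(\sigma)\sum_ap_e(a|\sigma)\leq1$.
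\end{proof}

From here until Theorem~\ref{thm-Forecasters}, fix a forecaster $q=p_{e_0}$, which plays the part of the true distribution. Let $k=K(e_0)$ and $T=\{\sigma:q(\sigma)>0\}$. All constructions are uniform in $e_0$, and no constant depends on it. For $\sigma\in T$, let
\[
y_e(\sigma)=\sqrt{\frac{p_e(\sigma)}{q(\sigma)}},\qquad Z(\sigma)=\sum_ew_ey_e(\sigma)=\sqrt{\frac{W(\sigma)}{q(\sigma)}} .
\]
Then $\pi_e(\sigma)=w_ey_e(\sigma)/Z(\sigma)$. Since $y_{e_0}=1$ on $T$, we have
\begin{equation}\label{eq-Range}
Z(\es)\leq1\qquad\text{and}\qquad Z(\sigma)\geq2^{-k}\quad\text{for all }\sigma\in T.
\end{equation}

We think of $y_e$ as the capital of the $e$th forecaster. Because of the square root, this capital shrinks on average whenever $p_e$ disagrees with $q$, and it rarely grows by a large factor. A forecaster can therefore afford to make a payment whenever it disagrees with $q$ or its capital rises. These payments are the c.e.\ events at which our test will restart.

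\begin{Definition}\label{def-Payments}
Let $\sigma\prec\tau$ be strings in $T$, let $\rho$ be $\tau$ without its last letter, and suppose that $p_e(\tau)>0$.
\begin{itemize}
\item The \emph{step payment} of $e$ at $\tau$ is
\[
s_e(\tau)=y_e(\rho)\,h(p_e,q|\rho)+\frac{(y_e(\tau)-y_e(\rho))^2}{y_e(\rho)} .
\]
\item For integers $i<j$, the string $\tau$ \emph{completes an $(i,j)$-crossing} of $e$ above $\sigma$ if $y_e(\tau)\geq2^j$ and there is a $\xi$ such that $\sigma\preceq\xi\prec\tau$, $y_e(\xi)\leq2^i$, and $y_e(\xi')<2^j$ whenever $\xi\preceq\xi'\prec\tau$.
\item The \emph{crossing payment} $c_e(\sigma,\tau)$ is the sum of $2^{(3j-i)/2}$ over all $i<j$ such that $\tau$ completes an $(i,j)$-crossing of $e$ above $\sigma$.
\end{itemize}
If $p_e(\tau)=0$, then both payments are $0$. The \emph{total payment} is
\[
b(\sigma,\tau)=\sum_ew_e\big(s_e(\tau)+c_e(\sigma,\tau)\big),
\]
and $b(\sigma,\tau)=0$ unless $\sigma\prec\tau$ and $\tau\in T$.
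\end{Definition}

Once $p_e(\tau)>0$ and $q(\tau)>0$ have been verified, $y_e^2$ is a known positive rational on every prefix of $\tau$, so both payments can be computed. Hence $b$ is left-c.e. The next lemma says that the payments are affordable.

\begin{Lemma}\label{lem-Affordable}
For every $\sigma\in T$, we have $\sum_{\tau\succ\sigma}q(\tau)\,b(\sigma,\tau)\leq17\,q(\sigma)Z(\sigma)$.
\end{Lemma}

\begin{proof}
Fix $e$ and write $y=y_e(\sigma)$. We may assume that $y>0$, as otherwise $e$ pays nothing above $\sigma$. We bound the contribution of the step payments by $4yq(\sigma)$ and that of the crossing payments by $13yq(\sigma)$. Multiplying by $w_e$ and summing over $e$ then gives the lemma.

Let $g(\rho)=\sqrt{p_e(\rho)q(\rho)}$ and $D=\dom p_e\cap\dom q$. For $\rho\in D$, direct calculation gives
\[
\sum_aq(\rho a)s_e(\rho a)=2g(\rho)\,h(p_e,q|\rho)=4\Big(g(\rho)-\sum_ag(\rho a)\Big).
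\]
For $\rho\notin D$, there are no payments at the children of $\rho$, and $g$ vanishes on them. Summing over $\rho\succeq\sigma$ and telescoping, we find that the step payments contribute at most $4g(\sigma)=4yq(\sigma)$.

Now fix $i<j$. For $m\geq1$, let $E_m$ be the set of $\tau\in T$ that complete an $(i,j)$-crossing of $e$ above $\sigma$ and have exactly $m-1$ proper prefixes that do so. Let $E_0=\{\sigma\}$. Let $L_m$ be the set of minimal $\xi\in T$ that extend a member of $E_{m-1}$ and satisfy $y_e(\xi)\leq2^i$. All these sets are prefix-free, and every member of $E_m$ extends a member of $L_m$. Thus
\[
q(E_m)\leq4^{-j}p_e(E_m)\leq4^{-j}p_e(L_m)\qquad\text{and}\qquad p_e(L_m)\leq4^iq(L_m)\leq4^iq(E_{m-1}).
\]
Also $p_e(L_1)\leq p_e(\sigma)=y^2q(\sigma)$. It follows that
\[
\sum_{m\geq1}q(E_m)\leq4^{-j}\min\{4^i,y^2\}\,q(\sigma)\sum_{m\geq0}4^{(i-j)m}\leq\tfrac43\,4^{-j}\min\{4^i,y^2\}\,q(\sigma).
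\]
Multiplying by $2^{(3j-i)/2}$ and summing over all $i<j$, we see that the crossing payments contribute at most
\[
\tfrac43\,q(\sigma)\sum_{i\in\mathbb Z}\min\{2^i,y^22^{-i}\}\sum_{j>i}2^{-(j-i)/2}\leq\tfrac43\,q(\sigma)\cdot4y\cdot\frac1{\sqrt2-1}\leq13yq(\sigma).\qedhere
\]
\end{proof}

Now also fix a sequence $X$ with $d_q(X)<\infty$, so that every prefix of $X$ is in $\dom q$. Abbreviate $y_e(X\uh t)$ by $y_{e,t}$ and $Z(X\uh t)$ by $Z_t$, and for $u\leq v$ put
\[
\alpha_t=\sum_ew_es_e(X\uh(t+1)),\qquad
\delta_t=\sum_{e\,:\,X\uh t\notin\dom p_e}w_ey_{e,t},\qquad
Z^*(u,v)=\sum_ew_e\max_{u\leq t\leq v}y_{e,t}.
\]
Here $\delta_t$ is the capital of the forecasters that fall silent at position $t$. The quantity $Z^*(u,v)$ is finite, and it bounds $Z_t$ for $u\leq t\leq v$. A forecaster that is silent at $t$ has capital $0$ at all later positions, so
\begin{equation}\label{eq-Silent}
\sum_{u\leq t\leq v}\delta_t\leq Z^*(u,v).
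\end{equation}

\begin{Lemma}\label{lem-OneStep}
For every $t$, we have
\[
h_t(W,q,X)+\tfrac1{16}r_t(W,q,X)\leq\min\Big\{3,\ \frac{\alpha_t+2\delta_t}{Z_t}\Big\}.
\]
\end{Lemma}

\begin{proof}
The bound $3$ is clear. Let $\sigma=X\uh t$. By~\eqref{eq-Barycentre} and convexity, for each letter $a$,
\begin{equation}\label{eq-Convex}
\Big(\sqrt{W(a|\sigma)}-\sqrt{q(a|\sigma)}\Big)^2\leq\sum_e\frac{w_ey_{e,t}}{Z_t}\Big(\sqrt{p_e(a|\sigma)}-\sqrt{q(a|\sigma)}\Big)^2 .
\end{equation}
Let $x=W(X(t)|\sigma)/q(X(t)|\sigma)$. Add the sum of~\eqref{eq-Convex} over all $a$ to the instance $a=X(t)$ divided by $q(X(t)|\sigma)$. On the left we obtain $h_t(W,q,X)+(\sqrt x-1)^2$. On the right, an index $e$ with $\sigma\in\dom p_e$ contributes $w_es_e(X\uh(t+1))/Z_t$, and any other index contributes $2w_ey_{e,t}/Z_t$.

It remains to check that $\min\{1,\ln^2x\}\leq16(\sqrt x-1)^2$. This is trivial if $|\sqrt x-1|\geq1/4$, and otherwise $|\ln x|\leq\frac83|\sqrt x-1|$.
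\end{proof}

The crossing payments are needed because $Z$ can move a long way in tiny steps, which generate almost no step payments. The exponent $3/2$ in the next lemma makes a large rise pay much more than the capital it creates.

\begin{Lemma}\label{lem-Rise}
Let $s\leq u<v$, and let $\gamma=Z^*(u,v)/Z_u$. Then
\[
\sum_{u<t\leq v}b(X\uh s,X\uh t)\geq\sum_{u\leq t<v}\alpha_t+Z_u\max\big\{0,\ \tfrac14\gamma^{3/2}-2\big\}.
\]
\end{Lemma}

\begin{proof}
The first term on the right accounts for the step payments. For the crossing payments, consider an $e$ with $y_{e,u}>0$, and let $\gamma_e=\max_{u\leq t\leq v}y_{e,t}/y_{e,u}$. We claim that
\begin{equation}\label{eq-Cross}
\sum_{u<t\leq v}c_e(X\uh s,X\uh t)\geq y_{e,u}\big(\tfrac14\gamma_e^{3/2}-2\big).
\end{equation}
If $\gamma_e<4$, then the right side is negative. Otherwise let $i=\lceil\log y_{e,u}\rceil$ and $j=\lfloor\log(\gamma_ey_{e,u})\rfloor$. Then $2^i<2y_{e,u}\leq\gamma_ey_{e,u}/2<2^j$. The first $t>u$ with $y_{e,t}\geq2^j$ satisfies $t\leq v$, and $X\uh t$ completes an $(i,j)$-crossing above $X\uh s$, as witnessed by $\xi=X\uh u$. The payment for this crossing is
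\[
2^{(3j-i)/2}\geq(\gamma_ey_{e,u}/2)^{3/2}(2y_{e,u})^{-1/2}=\tfrac14\gamma_e^{3/2}y_{e,u},
\]
which proves~\eqref{eq-Cross}.

Forecasters with $y_{e,u}=0$ contribute nothing to $Z^*(u,v)$, so $\gamma$ is the average of the $\gamma_e$ with respect to the probability weights $w_ey_{e,u}/Z_u$. Multiply~\eqref{eq-Cross} by $w_e$, sum over $e$, and apply Jensen's inequality to $x\mapsto x^{3/2}$.
\end{proof}

\section{Randomness deficiency counts restarts}\label{sec-Restarts}

We now build the test. Starting from a string $\sigma$, it buys a stake in all forecasters, at a price of about $Z(\sigma)$. When it receives a payment at $\tau$, it uses that payment to start over from $\tau$. The price is only left-c.e., so at each restart the test guesses an upper bound $2^\ell$ for it and cuts off the enumeration if the guess turns out to be too low. A guess is charged according to its distance from the previous guess. The test never has to guess when a forecaster falls silent.

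\begin{Lemma}\label{lem-Restart}
Let $n\geq1$ and $0\leq u_1<v_1\leq u_2<v_2\leq\dots\leq u_n<v_n$. Let $\ell_0=0$, let $\ell_1,\dots,\ell_n$ be integers, and let $B_1,\dots,B_n$ be positive reals. Suppose that, for $1\leq j\leq n$,
\begin{enumerate}[(i)]
\item $Z_t\leq2^{\ell_j}$ whenever $u_j<t\leq v_j$, and
\item $\sum_{u_j<t\leq v_j}b(X\uh s,X\uh t)\geq B_j$ whenever $s\leq u_j$.
\end{enumerate}
Then
\[
\sum_{j=1}^n(\log B_j-\ell_{j-1})\leq d_q(X)+k+12n+\frac1{16}\sum_{j=1}^n|\ell_j-\ell_{j-1}|+O(1).
\]
\end{Lemma}

\begin{proof}
Choose a computable non-decreasing rational approximation $(b_r)_{r\in\omega}$ to $b$ with $b_0=0$, such that each $b_r$ is supported on a finite set, computable from $r$, of pairs of strings already known to be in $T$. For $\sigma\in T$ and $\ell\in\mathbb Z$, let $b^\ell(\sigma,\tau)$ be the supremum of $b_r(\sigma,\tau)$ over those $r$ for which
\[
\sum_{\tau'\succ\sigma}q(\tau')\,b_r(\sigma,\tau')\leq2^{\ell+5}q(\sigma).
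\]
For $\sigma\notin T$, let $b^\ell(\sigma,\tau)=0$. The functions $b^\ell$ are uniformly left-c.e., and
\begin{equation}\label{eq-Trimmed}
\sum_{\tau\succ\sigma}q(\tau)\,2^{-\ell-5}\,b^\ell(\sigma,\tau)\leq q(\sigma).
\end{equation}
If $\sigma\in T$ and $Z(\sigma)\leq2^\ell$, then $b^\ell(\sigma,\cdot)=b(\sigma,\cdot)$ by Lemma~\ref{lem-Affordable}.

For a sequence $\vec m=(m_0,\dots,m_{N-1})$ of integers with $N\geq1$ and $m_0=0$, define
\[
F_{\vec m}(\tau)=\sum_{\es=\sigma_0\prec\sigma_1\prec\dots\prec\sigma_N=\tau}\ \prod_{j=1}^N2^{-m_{j-1}-5}\,b^{m_{j-1}}(\sigma_{j-1},\sigma_j).
\]
Applying~\eqref{eq-Trimmed} $N$ times gives $\sum_\tau q(\tau)F_{\vec m}(\tau)\leq1$. Give $\vec m$ the weight
\[
\kappa(\vec m)=2^{-N}\prod_{j=1}^{N-1}2^{-6-|m_j-m_{j-1}|/16}.
\]
These weights sum to at most $1$, because $\sum_{m\in\mathbb Z}2^{-|m|/16}<64$. So $F=\sum_{\vec m}\kappa(\vec m)F_{\vec m}$ is left-c.e.\ and satisfies $\sum_\tau q(\tau)F(\tau)\leq1$. Let
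\[
Q(\sigma)=q(\sigma)\sum_{\tau\preceq\sigma}F(\tau)+\sum_{\tau\succ\sigma}q(\tau)F(\tau).
\]
For fixed $\tau$, the function that equals $q(\tau)$ on proper prefixes of $\tau$, equals $q$ on extensions of $\tau$, and vanishes elsewhere is a semimeasure. $Q$ is the sum of these semimeasures with coefficients $F(\tau)$, and $Q(\es)\leq1$. Hence $Q$ is a semimeasure, and it is left-c.e.\ uniformly in $e_0$. By~\eqref{eq-Dominate},
\begin{equation}\label{eq-Upper}
\sum_{t\leq v_n}F(X\uh t)\leq\frac{Q(X\uh v_n)}{q(X\uh v_n)}\leq2^{d_q(X)+k+O(1)}.
\end{equation}

To bound the left side from below, keep only $\vec m=(\ell_0,\dots,\ell_{n-1})$, and only the chains with $\sigma_j=X\uh t_j$ and $u_j<t_j\leq v_j$ for $1\leq j\leq n$. On such a chain, $Z(\sigma_{j-1})\leq2^{\ell_{j-1}}$ for every $j$, by~(i) and~\eqref{eq-Range}, so nothing has been cut off. Sum over $t_n$, then over $t_{n-1}$, and so on, using~(ii) each time. This gives
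\[
\sum_{t\leq v_n}F(X\uh t)\geq\kappa(\vec m)\prod_{j=1}^n2^{-\ell_{j-1}-5}B_j .
\]
Comparing this with~\eqref{eq-Upper} and taking logarithms completes the proof.
\end{proof}

\begin{Theorem}\label{thm-Forecasters}
There is a constant $C$ such that, for every forecaster $q=p_{e_0}$ and every $X$ with $d_q(X)<\infty$,
\[
\sum_t\big(h_t(W,q,X)+r_t(W,q,X)\big)\leq C\,(K(e_0)+d_q(X)+1).
\]
\end{Theorem}

\begin{proof}
The idea is to cut $X$ into blocks that each carry a bounded amount of error. In each block, either the payments are large enough to make a restart profitable, or $Z$ falls by half. Lemma~\ref{lem-Restart} limits both the number of blocks of the first kind and the total rise of $Z$, and this in turn limits the number of blocks of the second kind.

Let $R=2^{106}$. The first block starts at $0$. A block that starts at $u$ ends at the least $v>u$ such that
\begin{equation}\label{eq-Active}
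Z^*(u,v)+\sum_{u\leq t<v}\alpha_t\geq RZ_u
\end{equation}
or $Z_v\leq Z_u/2$, and the next block then starts at $v$. Call the block \emph{active} if~\eqref{eq-Active} holds, and \emph{falling} otherwise. If there is no such $v$, then the block is infinite and is the last one.

First we bound the error in one block. Suppose that the block starts at $u$ and has not ended at or before $v'>u$. Then $Z_t>Z_u/2$ for $u\leq t\leq v'$, and~\eqref{eq-Active} fails for $v'$. By~\eqref{eq-Silent},
\[
\sum_{u\leq t<v'}\frac{\alpha_t+2\delta_t}{Z_t}\leq\frac4{Z_u}\Big(Z^*(u,v')+\sum_{u\leq t<v'}\alpha_t\Big)<4R.
\]
By Lemma~\ref{lem-OneStep}, with the bound $3$ used for the last position of a finite block, the sum of $h_t+r_t/16$ over the positions $u\leq t<v$ of any block is at most $4R+3$. It therefore suffices to show that the number of blocks is $O(k+d_q(X)+1)$.

Suppose that there are at least $n\geq1$ active blocks, and let the $j$th of them start at $u_j$ and end at $v_j$. Let $\ell_0=0$, and for $1\leq j\leq n$ put
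\[
\gamma_j=\frac{Z^*(u_j,v_j)}{Z_{u_j}}\geq1,\qquad\ell_j=\lceil\log Z^*(u_j,v_j)\rceil,\qquad B_j=2^{15}\gamma_j^{1/4}Z^*(u_j,v_j).
\]
Condition~(i) of Lemma~\ref{lem-Restart} clearly holds. For condition~(ii), let $s\leq u_j$. By Lemma~\ref{lem-Rise} and~\eqref{eq-Active},
\[
\sum_{u_j<t\leq v_j}b(X\uh s,X\uh t)\geq Z_{u_j}\max\big\{R-\gamma_j,\ \tfrac14\gamma_j^{3/2}-2\big\}\geq2^{15}\gamma_j^{5/4}Z_{u_j}=B_j .
\]
The second inequality follows from the first entry of the maximum if $\gamma_j<2^{72}$, and from the second entry if $\gamma_j\geq2^{72}$.

Let $L=\sum_{j=1}^n\log\gamma_j$. We have $\log B_j\geq14+\frac14\log\gamma_j+\ell_j$, and $\ell_n\geq-k$ by~\eqref{eq-Range}. Hence
\begin{equation}\label{eq-Gain}
\sum_{j=1}^n(\log B_j-\ell_{j-1})\geq14n+\tfrac14L-k.
\end{equation}
Next we estimate the cost of the guesses. All blocks before the first active block, and all blocks between consecutive active blocks, are falling. So $Z_{u_1}\leq Z_0\leq1$, and $Z_{u_j}\leq Z_{v_{j-1}}\leq2^{\ell_{j-1}}$ for $j>1$. In both cases $\ell_j-\ell_{j-1}\leq\log\gamma_j+1$. Consequently
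\begin{equation}\label{eq-Cost}
\sum_{j=1}^n|\ell_j-\ell_{j-1}|=2\sum_{j=1}^n\max\{0,\ell_j-\ell_{j-1}\}-\ell_n\leq2L+2n+k.
\end{equation}
Substituting~\eqref{eq-Gain} and~\eqref{eq-Cost} into Lemma~\ref{lem-Restart} and rearranging, we obtain
\begin{equation}\label{eq-Count}
n+\tfrac18L\leq d_q(X)+3k+O(1).
\end{equation}

In particular, there are only finitely many active blocks. Let $n$ now be their number, with $L=0$ if $n=0$. Across the $j$th active block, $\log Z$ increases by at most $\log\gamma_j$. Across a falling block, it decreases by at least $1$. By~\eqref{eq-Range}, there are at most $L+k$ falling blocks. Thus there are at most $n+L+k+1$ blocks altogether, which is $O(k+d_q(X)+1)$ by~\eqref{eq-Count}.
\end{proof}

The main result follows by replacing a computable measure with a nearby forecaster.

\begin{Theorem}\label{thm-Main}
There is a constant $C$ such that, for every computable measure $\mu$ and every $\mu$-Martin-L\"of random sequence $X$,
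\[
\sum_t\big(h_t(W,\mu,X)+r_t(W,\mu,X)\big)\leq C\,(K(\mu)+d_\mu(X)+1).
\]
\end{Theorem}

\begin{proof}
Let $q=p_e$ be given by Lemma~\ref{lem-Rational}. Since $\prod_t(1-2^{-t-2})\geq1/2$, we have $q\geq\mu/2$ and hence $d_q(X)\leq d_\mu(X)+1$. So Theorem~\ref{thm-Forecasters} bounds the errors of $W$ with respect to $q$ by $O(K(\mu)+d_\mu(X)+1)$. By the triangle inequalities for $\sqrt{h_t}$ and $\sqrt{r_t}$, it suffices to prove the same bound for the errors of $q$ with respect to $\mu$.

For $\sigma=X\uh t$, we have
\[
h_t(q,\mu,X)\leq\sum_a|q(a|\sigma)-\mu(a|\sigma)|=2\sum_a\max\{0,\mu(a|\sigma)-q(a|\sigma)\}\leq2^{-t-1},
\]
and these numbers sum to $1$. Next let $\theta_t=q(X(t)|X\uh t)/\mu(X(t)|X\uh t)$. Since $\theta_t\geq1-2^{-t-2}$, the negative terms among the $\ln\theta_t$ sum to at least $-\ln2$. By~\eqref{eq-Dominate},
\[
\prod_{t<n}\theta_t=\frac{q(X\uh n)}{\mu(X\uh n)}\leq2^{K(e)+d_\mu(X)+O(1)}
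\]
for every $n$. Therefore $\sum_tr_t(q,\mu,X)\leq\sum_t|\ln\theta_t|\leq K(\mu)+d_\mu(X)+O(1)$.
\end{proof}

\begin{Corollary}
Let $\mu$ be a computable measure, and let $X$ be $\mu$-Martin-L\"of random. Then
\[
\sum_t\sum_{a\in A}\big(W(a|X\uh t)-\mu(a|X\uh t)\big)^2=O(K(\mu)+d_\mu(X)+1)
\qquad\text{and}\qquad
\lim_t\frac{W(X(t)|X\uh t)}{\mu(X(t)|X\uh t)}=1 .
\]
\end{Corollary}

\begin{proof}
For $x,x'\in[0,1]$ we have $(x-x')^2\leq4(\sqrt x-\sqrt{x'})^2$, which gives the first claim. The second holds because $r_t(W,\mu,X)\to0$.
\end{proof}

\begin{Remark}
The set of $X$ with $d_\mu(X)>n$ has $\mu$-measure at most $2^{-n}$. Integrating Theorem~\ref{thm-Main} therefore recovers a bound of Solomonoff's form, $O(K(\mu)+1)$, for the expected total error of $W$. We have made no attempt to optimize the constant $C$, and the value that our proof gives is very large.
\end{Remark}

The square roots have a price. They give $W\geq2^{-2K(\mu)-O(1)}\mu$, whereas $M\geq2^{-K(\mu)-O(1)}\mu$. We do not know whether some loss of this kind is necessary.

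\begin{Question}
Is there a left-c.e.\ semimeasure $V$ that satisfies the bound of Theorem~\ref{thm-Main} and also satisfies $V\geq2^{-K(\mu)-O(1)}\mu$ for every computable measure $\mu$?
\end{Question}

\section{The linear bound is sharp and depends on the ML-test}\label{sec-Sharp}

From now on $A=\{0,1\}$. Say that a predictor $P$ has \emph{linear error} if there is a $C$ such that $H(P,\mu,X)\leq C(K(\mu)+d_\mu(X)+1)$ for all computable $\mu$ and all $\mu$-random $X$. In this section and the next, constants may depend on $P$.

Padding a string with zeros raises its deficiency by a controlled amount, and it provokes errors from any predictor that can learn a run of zeros. For a string $\sigma$, let $d(\sigma)=\max_{\tau\preceq\sigma}\log(M(\tau)/\lambda(\tau))$.

\begin{Lemma}\label{lem-Padding}
Let $P$ be a predictor, let $\sigma$ be a string, and let $m\in\omega$.
\begin{enumerate}[(i)]
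\item There is an $X\succ\sigma0^m$ with $d_\lambda(X)\leq d(\sigma)+m$.
\item If $\nu(0|\sigma)=1$ and $h(P,\nu|\sigma)\leq1/100$, then $h(P,\lambda|\sigma)>1/3$.
\item If $P$ has linear error, then $h(P,\lambda|\sigma0^i)>1/3$ for all but $O(K(|\sigma|)+d(\sigma)+1)$ many $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), appending a bit at most doubles $M/\lambda$, so $d(\sigma0^m)\leq d(\sigma)+m$. Since $M$ is a semimeasure, every string has a one-bit extension on which $M/\lambda$ does not increase. Continue from $\sigma0^m$ by choosing such extensions.

For (ii), we have $h(\nu,\lambda|\sigma)=2-\sqrt2$, so $\sqrt{h(P,\lambda|\sigma)}\geq\sqrt{2-\sqrt2}-1/10>\sqrt{1/3}$.

For (iii), let $\nu$ be the measure that produces $|\sigma|$ fair bits and then only zeros. Then $K(\nu)\leq K(|\sigma|)+O(1)$ and $d_\nu(\sigma0^\omega)\leq d(\sigma)$. Because $P$ has linear error, only $O(K(|\sigma|)+d(\sigma)+1)$ many $i$ satisfy $h(P,\nu|\sigma0^i)>1/100$. Apply (ii) to the others.
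\end{proof}

\begin{Theorem}\label{thm-Sharp}
Let $P$ be any predictor.
\begin{enumerate}[(i)]
\item For every $n$, there are a computable measure $\mu$ and a sequence $X$ such that $K(\mu)\leq2n+O(1)$, $d_\mu(X)=0$, and $H(P,\mu,X)\geq n/12$.
\item If $P$ has finite total error on $0^\omega$ with respect to the point mass at $0^\omega$, then for every $n$ there is an $X$ such that $d_\lambda(X)\leq n$ and $H(P,\lambda,X)\geq n/3-O(1)$.
\end{enumerate}
Hence, in a bound on the total error in terms of $K(\mu)$ and $d_\mu(X)$, neither dependence can be sublinear.
\end{Theorem}

\begin{proof}
For (i), build a string $\sigma$ of length $n$ by always choosing a bit to which $P$ assigns probability at most $1/2$. Let $X=\sigma0^\omega$, and let $\mu$ be the point mass at $X$. Then $K(\mu)\leq2n+O(1)$ and $d_\mu(X)=0$. Each of the first $n$ errors is at least $(1-\sqrt{1/2})^2>1/12$.

For (ii), Lemma~\ref{lem-Padding}(ii) shows that $h(P,\lambda|0^i)>1/3$ for all but finitely many $i$. By Lemma~\ref{lem-Padding}(i), there is an $X\succ0^n$ with $d_\lambda(X)\leq n$.
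\end{proof}

Randomness deficiency can also be measured by a universal ML-test. For our bound it matters whether the test is optimal.

\begin{Proposition}
If $\MP U$ is an optimal ML-test, then there is a $C$ such that $H(W,\lambda,X)\leq C(\rd_{\MP U}(X)+1)$ for every Martin-L\"of random $X$.
\end{Proposition}

\begin{proof}
The sets $\MP V_i=\{X:d_\lambda(X)>i\}$ form an ML-test. Choose $c$ such that $\MP V_{i+c}\subseteq\MP U_i$ for all $i$. Then $d_\lambda(X)\leq\rd_{\MP U}(X)+c$, and Theorem~\ref{thm-Main} applies.
\end{proof}

The test in the next proof is that of H\"olzl and Shafer~\cite[Lemma~3.1]{HS15}, except that we pad the strings that it protects.

\begin{Theorem}
There is a universal ML-test $\MP U$ such that, for every predictor $P$ with linear error, $H(P,\lambda,X)$ is unbounded on the set of random $X$ with $\rd_{\MP U}(X)=0$.
\end{Theorem}

\begin{proof}
Let $\MP V$ be a universal ML-test, and write $\MP V_2$ as the union of a computable increasing sequence of clopen sets $\MP V_{2,s}$. Let $[\sigma]$ denote the set of sequences extending $\sigma$. At stage $s$, find a string $\rho_s$ of length at least $s+2$ such that $[\rho_s]$ avoids $\MP V_{2,s}\cup\bigcup_{t<s}[\sigma_t]$, and let $\sigma_s$ be $\rho_s$ followed by $|\rho_s|^2$ zeros. The search succeeds because the set to be avoided is clopen and has measure at most $3/4$. Put $\MP U_i=\MP V_i$ for $i\geq1$, and put
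\[
\MP U_0=\bigcup_s\Big(\MP V_{2,s}\setminus\bigcup_{t<s}[\sigma_t]\Big)\ \cup\ \bigcup_s\big([\sigma_s]\cap\MP V_{|\sigma_s|+1}\big).
\]
This set is effectively open. A non-random sequence lies in the second union if it extends some $\sigma_s$, and in the first union otherwise. So $\MP U$ is a universal ML-test.

The sets $[\sigma_s]$ are pairwise disjoint and do not meet the first union. Thus $\MP U_0$ covers at most half of $[\sigma_s]$, and we can choose $X_s\in[\sigma_s]\setminus\MP U_0$. This sequence is random, and $\rd_{\MP U}(X_s)=0$. Since $K(|\rho_s|)+d(\rho_s)=O(|\rho_s|)$, Lemma~\ref{lem-Padding}(iii) gives $H(P,\lambda,X_s)\geq|\rho_s|^2/3-O(|\rho_s|)$, which tends to infinity with $s$.
\end{proof}

\section{Total error versus time of convergence}\label{sec-Time}

Theorem~\ref{thm-Main} limits the number of large errors but says nothing about where they occur. One might hope to compute a position after which there are none, given the sequence and a level of a universal test that it avoids. This would be a layerwise computation in the sense of Hoyrup and Rojas~\cite{HR09}. It is impossible for $W$, and indeed for every predictor with linear error.

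\begin{Theorem}
Let $P$ be a predictor with linear error, and let $\MP U$ be a universal ML-test. There is no Turing functional $\Phi$ such that, whenever $X\notin\MP U_i$, the computation $\Phi(X)(i)$ converges and $h_t(P,\lambda,X)\leq1/3$ for all $t\geq\Phi(X)(i)$.
\end{Theorem}

\begin{proof}
Suppose that $\Phi$ is such a functional. Given $i$, search for a finite cover of $2^\omega$ by strings each of which either generates a subset of $\MP U_i$ or makes $\Phi(\cdot)(i)$ converge. The search succeeds by compactness. Let $f(i)$ be the largest output of $\Phi$ on these strings. Then $f$ is computable, and $h_t(P,\lambda,X)\leq1/3$ whenever $X\notin\MP U_i$ and $t\geq f(i)$.

The function $\sigma\mapsto\sum_n2^{n-1}\lambda(\MP U_{2n}\cap[\sigma])$ is a left-c.e.\ semimeasure. On all long enough prefixes of a member of $\MP U_{2n}$, it is at least $2^{n-1}\lambda(\sigma)$. Hence there is a $c\in\omega$ such that $d_\lambda(X)\leq m$ implies $X\notin\MP U_{2(m+c)}$.

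By Lemma~\ref{lem-Padding}(i), fix a $Y$ with $d_\lambda(Y)=0$. Suppose that the $e$th Turing machine halts on empty input after exactly $s$ steps. Then $K(s)\leq e+O(1)$. By Lemma~\ref{lem-Padding}(iii), there is a $c'\in\omega$, independent of $e$, such that $h(P,\lambda|(Y\uh s)0^i)>1/3$ for some $i<m$, where $m=c'(e+1)$. By Lemma~\ref{lem-Padding}(i), there is an $X\succ(Y\uh s)0^m$ with $d_\lambda(X)\leq m$. This $X$ avoids $\MP U_{2(m+c)}$ and has an error greater than $1/3$ at position $s+i$. Therefore $s<f(2(c'(e+1)+c))$. We have found a computable bound on the running times of all halting machines, which is a contradiction.
\end{proof}

\end{document}
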